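\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,cite}
\numberwithin{equation}{section}
\newcommand{\V}{{\cal V}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf No room for charged gravitini below the cut-off}

\vspace{25pt}
ABSTRACT
\end{center}

We prove that in two-derivative supergravity in $d\geq4$ dimensions, with any number of supersymmetries, each gravitino obeys $2q^2\leq\V+4m^2$ in Planck units. Here $q$ is its physical charge under the massless vectors, $m$ its Lagrangian mass and $\V$ the scalar potential. The magnetic weak gravity conjecture then forces either the Hubble scale or the mass of every charged gravitino up to the cut-off. Earlier obstructions to de Sitter vacua were obtained for particular theories in four and five dimensions and required all gravitini to be light. The bound is optimal: we construct four-dimensional de Sitter critical points that saturate it for every value of $m/H$. We also bound the monopole number of black hole horizons, without using any conjecture. In particular, when a gravitino is kept massless by its charge, no strictly stable horizon without charged hair carries the corresponding magnetic flux.

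\tableofcontents

\section{Introduction}

In gauged supergravity the same parameters fix the gauge couplings, the fermion masses and the vacuum energy. A quantum gravity constraint on one of these quantities therefore restricts the others. The magnetic weak gravity conjecture (WGC) \cite{AMNV}, which bounds the ultraviolet cut-off of an effective theory by its gauge coupling, is especially suited to this use.

Cribiori, Dall'Agata and Farakos applied it to de Sitter vacua of N=2 supergravity with vector multiplets \cite{CDF}, following related observations on gauged R-symmetry in N=1 \cite{CFT,AB}. Dall'Agata, Emelin, Farakos and Morittu \cite{DEFM} then showed, for general N=2 and N=8 gaugings in four dimensions, that the Hubble scale reaches the cut-off if the gravitini are charged and their whole mass matrix is negligible. They expected the same for $2<{\rm N}<8$, where the lack of a proof was also noted in \cite{Emelin}. An extension to higher dimensions was proposed in \cite{Cribiori} and worked out for five-dimensional theories in \cite{CM}, again for light gravitini. A parallel argument obstructs scale separation in supersymmetric anti-de Sitter vacua \cite{CD,CM}.

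These proofs start from the explicit scalar potential, and so must be repeated for each theory. In de Sitter they also lose their force once a single gravitino is as heavy as the Hubble scale. In this work we remove both limitations. We show directly from local supersymmetry that
\begin{equation}\label{intro}
2q^2\leq \V+4m^2
\end{equation}
for each gravitino separately, with coefficients that do not depend on the dimension, the number of supercharges or the matter content. One light charged gravitino is thus enough to reach the conclusion of \cite{DEFM}. Making it heavy restores $H\ll\Lambda_{UV}$ only if its own mass reaches the cut-off. We show that \eqref{intro} cannot be improved, and we rederive it in maximal supergravity as a check. Finally, the exact coefficients let us prove a statement on magnetic black holes that is independent of the WGC.

Our method combines two older ideas. One is the supersymmetry identity behind positive energy theorems and the Ward identity for the potential \cite{GHW,Boucher,CGP}. The other is to examine the time component of the gravitino equation in a magnetic field, keeping the energy density of that field. Deser and Waldron did this in their study of causality for a single four-dimensional spin-3/2 field, and found $2q^2<\V+3m^2$ for minimal coupling \cite{DW} (see also \cite{KMNS}). That inequality fails in supergravity, where the gravitini have Pauli couplings. We will control these couplings for an arbitrary spectrum and dimension. Relations between the charge and mass of a spin-3/2 particle in flat space have also been obtained from positivity \cite{BPRS}.

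\section{General considerations}\label{general}

We first fix the form of the WGC that we use and illustrate the argument in the simplest model. We then specify the class of theories, prove the bound, and discuss its consequences. We set $M_P=1$ and use mostly plus signature.

\subsection{Magnetic WGC with several vectors}

At a point $\phi_0$ of the scalar manifold, choose a Cartan subalgebra of the unbroken gauge algebra and normalize its massless vectors canonically. Every field then has a vector $q_A$ of physical charges, which include the gauge couplings. We call its length $q$. The conjecture is used in the form
\begin{equation}\label{wgc}
\Lambda_{UV}\lesssim q\qquad\text{for every field with }q\neq0\,.
\end{equation}
The charge under any single U(1) is at most $q$, so \eqref{wgc} follows from the version used in \cite{DEFM}. As in that work, we take the conjecture to apply also to Cartan generators of non-abelian groups; see \cite{HRR}. A de Sitter vacuum has $\V=\frac12(d-1)(d-2)H^2$, and control over the derivative expansion requires $H\ll\Lambda_{UV}$ \cite{CDF}. These assumptions enter the interpretation of \eqref{intro}, but not its proof.

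\subsubsection{Warm-up: the Freedman model in a magnetic field}

Consider N=1 supergravity with one vector multiplet that gauges the R-symmetry \cite{Freedman}. In the conventions of \cite{FVP}, a gravitino charge $q$ comes with a D-term equal to $2q$, so that $\V=2q^2$. In a magnetic field $F_{12}=B$ the gaugino variation is $\frac12(B\gamma^{12}+2iq\gamma_5)\epsilon$. On a unit spinor of definite chirality and spin, twice its squared norm is
\begin{equation}
\tfrac12(B\mp2q)^2=\V+\tfrac12B^2\mp2qB\,.
\end{equation}
The right-hand side is the energy density plus a term linear in the charge. Had we only known that it is non-negative for all $B$, we could still have deduced $\V\geq2q^2$. This is the property that generalizes.

\subsection{The class of theories}\label{class}

We work in the Einstein frame in $d\geq4$ dimensions, with bosonic Lagrangian
\begin{equation}
e^{-1}{\cal L}_B=\tfrac12R-\tfrac12g_{rs}D_\mu\phi^rD^\mu\phi^s+\tfrac14{\cal I}_{\Lambda\Sigma}F^\Lambda_{\mu\nu}F^{\Sigma\,\mu\nu}-\V+\dots\,,
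\end{equation}
where $g$ and $-{\cal I}$ are positive definite. The dots stand for topological terms and the kinetic terms of higher forms. Auxiliary fields are eliminated and top-form fluxes are included in $\V$.

We collect all supersymmetry parameters in one spinor $\epsilon\in S$, all gravitini in $\psi_\mu$, and all spin-1/2 fields in $\chi$. The fermions are written in real components and all linear maps are extended to the complexification. The dagger refers to the positive inner product for which the spatial $\gamma_i$ are hermitian and $\gamma_0$ is anti-hermitian. Note that $\gamma_0\gamma^0=1$. In chiral theories $S$ is a subspace of a Clifford module and is preserved by even products of gamma matrices.

We need only two properties, which are those of the standard two-derivative supergravities, gauged or not \cite{FVP,Trigiante,Sezgin}.

First, once the kinetic terms are diagonalized, the terms quadratic in the fermions are
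\begin{equation}\label{LF}
\begin{split}
e^{-1}{\cal L}_F=\frac i2\Big[&\psi_\mu^\dagger\gamma_0\gamma^{\mu\nu\rho}D_\nu\psi_\rho+\chi^\dagger\gamma_0\gamma^\mu D_\mu\chi\\
&+\psi_\mu^\dagger X^{\mu\nu}\psi_\nu+\psi_\mu^\dagger Y^\mu\chi-\chi^\dagger Y^{\mu\dagger}\psi_\mu+\chi^\dagger Z\chi\Big]\,.
\end{split}
\end{equation}
The derivative $D_\mu$ contains the spin connection and a unitary internal connection, made of the composite and gauge connections. The matrices $X,Y,Z$ depend on the bosons, and Fermi statistics gives $(X^{\mu\nu})^\dagger=-X^{\nu\mu}$. The relative sign of the kinetic terms is the absence of ghosts.

Second, to first order in the fermions the action is invariant under
\begin{equation}\label{susy}
\delta\psi_\mu=\hat D_\mu\epsilon\equiv(D_\mu+\Omega_\mu)\epsilon\,,\qquad\delta\chi=\Delta\,\epsilon\,,
\end{equation}
together with bosonic variations that contain no derivatives of $\epsilon$ or of the fermions. The vielbein varies into $\epsilon^\dagger\gamma_0\gamma^a\psi_\mu$ and the scalars vary only into $\chi$. The matrices $\Omega_\mu$ and $\Delta$ are covariant and at most linear in the field strengths, with scalar-dependent coefficients. Scalar derivatives appear in $\Delta$ and in the composite connection, but not in $\Omega_\mu$.

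For vanishing field strengths, covariance gives $\Omega_\mu=\gamma_\mu M/(d-2)$, with $M$ a Lorentz-invariant map. We will see in \eqref{XY} that the gravitino operator is then $\gamma^{\mu\nu\rho}D_\nu-\gamma^{\mu\rho}M$. The squared Lagrangian masses $m^2$ are the eigenvalues of $M^\dagger M$. In four-dimensional N=1 language, $m^2=e^{\cal K}|W|^2$.

Finally, take $A^\Lambda=u^\Lambda A$ with $-{\cal I}_{\Lambda\Sigma}u^\Lambda u^\Sigma=1$. We call $A$ a \emph{massless vector} at $\phi_0$ if its gauge generator fixes $\phi_0$ and if, at quadratic order around $\phi_0$, it does not mix with a higher form. The second condition excludes vectors that are eaten by a two-form or acquire a topological mass. It is empty in four dimensions if we use an electric frame, which always exists \cite{dWST05}. At $\phi_0$ the vector couples to the gravitini through $\partial_\mu+iQA_\mu$, where $Q$ is the hermitian matrix of physical charges.

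\subsection{The Ward identity in a magnetic field}\label{proof}

Let us vary the action and collect the coefficients of $\psi_\mu$ and of $\chi$. In each, the terms with one derivative on $\epsilon$ come only from \eqref{LF} and must cancel. This gives
\begin{equation}\label{XY}
X^{\mu\rho}=\gamma_0\gamma^{\mu\nu\rho}\Omega_\nu\,,\qquad Y^\mu=\Delta^\dagger\gamma_0\gamma^\mu\,.
\end{equation}
In particular $X^{\mu\rho}$ is antisymmetric in its vector indices, and so each of its components is a hermitian matrix. What remains of the coefficient of $\psi_\mu$ is the off-shell identity
\begin{equation}\label{noether}
\gamma_0\gamma^{\mu\nu\rho}\hat D_\nu\hat D_\rho\epsilon+\Delta^\dagger\gamma_0\gamma^\mu\Delta\epsilon=\tfrac12(G^{\mu\nu}-T^{\mu\nu})\gamma_0\gamma_\nu\epsilon+\dots\,.
\end{equation}
The dots are proportional to the field equations of the vectors and higher forms. The coefficient of the Einstein equation is fixed by $\gamma^{\mu\nu\rho}\nabla_\nu\nabla_\rho\epsilon=\frac12G^{\mu\nu}\gamma_\nu\epsilon$. The scalar equations do not appear, because the scalars do not vary into gravitini.

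We are free to evaluate \eqref{noether} on any configuration. We choose
\begin{equation}\label{test}
g_{\mu\nu}=\eta_{\mu\nu}\,,\qquad\phi=\phi_0\,,\qquad A=\tfrac12B\,(x^1dx^2-x^2dx^1)\,,
\end{equation}
where $A$ is a massless vector, $B$ is any real number, and all other fields vanish. This is only a device to extract algebraic relations among the couplings. It need not solve the Einstein or scalar equations, and $B$ need not be small.

On \eqref{test} we have $D\phi=0$. All higher field strengths vanish too, including their Chern--Simons terms, since $A\wedge F=F\wedge F=0$. The dots in \eqref{noether} then vanish at the origin, for the following reason. There $A=0$, so the equation of a vector or higher form is a covariant form built from $F$ alone and at most quadratic in it. Invariance under ${\rm SO}(2)\times{\rm SO}(1,d-3)$ makes it a multiple of $dx^1\wedge dx^2$ or of its dual. A rotation by $\pi$ in the 23-plane shows that the coefficient is odd in $B$, hence linear. Such a term would be a quadratic mixing of $A$ with a higher form, which is absent for a massless vector.\footnote{Theories with self-dual forms are included. In their case \eqref{noether} holds up to the duality constraints, which \eqref{test} satisfies trivially. The anomalous variations associated with six-dimensional Green--Schwarz terms also vanish on \eqref{test}.}

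Define $\sigma=i\gamma^{12}$, which is hermitian and squares to one. Since $[D_1,D_2]=iBQ$, $T^{00}=\V+\frac12B^2$ and $T^{0i}=0$, the $\mu=0$ component of \eqref{noether} at the origin is
\begin{equation}\label{time}
B\sigma Q+\gamma^{ij}\Omega_i\Omega_j+\Delta^\dagger\Delta=\tfrac12\V+\tfrac14B^2\,.
\end{equation}

It remains to control the second term, which contains both the masses and the Pauli couplings. In appendix \ref{pauli} we show that covariance and the hermiticity of $X^{\mu\nu}$ imply
\begin{equation}\label{UU}
\Omega_\mu=\begin{cases}\gamma_\mu U'&\mu=1,2\,,\\ \gamma_\mu U&\mu\neq1,2\,,\end{cases}\qquad\qquad U'+(d-3)U=M\,.
\end{equation}
The matrices $U$ and $U'$ depend on $B$ in a model-dependent way, but the displayed combination does not. From $X^{0j}=\gamma^{ij}\Omega_i$ we then find
\begin{equation}
X^{0j}=-\gamma_jM\quad(j=1,2)\,,\qquad X^{0j}=-\gamma_j\big(2M-(d-2)U\big)\quad(j\geq3)\,.
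\end{equation}
Using hermiticity once more,
\begin{equation}
\begin{split}
\gamma^{ij}\Omega_i\Omega_j=\sum_j(X^{0j})^\dagger\Omega_j&=-2M^\dagger\big(M-(d-3)U\big)-(d-3)\big(2M-(d-2)U\big)^\dagger U\\
&=-2M^\dagger M+(d-2)(d-3)\,U^\dagger U\,.
\end{split}
\end{equation}
The cross terms have cancelled, and \eqref{time} becomes a sum of squares:
\begin{equation}\label{master}
\V+4M^\dagger M-2B\sigma Q+\tfrac12B^2=2\Delta^\dagger\Delta+2(d-2)(d-3)\,U^\dagger U\,.
\end{equation}
For $B=0$ we have $U=M/(d-2)$ and recover the usual Ward identity,
\begin{equation}\label{ward}
\V=2\Delta^\dagger\Delta-2\,\frac{d-1}{d-2}\,M^\dagger M\,.
\end{equation}

Now let $Q_A$ be the charge matrices of the massless Cartan vectors. They commute with each other. They also commute with $M^\dagger M$, because the unbroken gauge symmetry preserves the mass term. All these matrices commute with rotations, and hence with $\sigma$. A gravitino of charges $q_A$ and mass $m$ therefore corresponds to a unit joint eigenvector $\epsilon$, with $\sigma\epsilon=\pm\epsilon$. For $q\neq0$ we take $A$ along $q_A$, so that $Q\epsilon=q\epsilon$, and we set $B=\pm2q$. The expectation value of \eqref{master} is then
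\begin{equation}\label{squares}
\V+4m^2-2q^2=2|\Delta\epsilon|^2+2(d-2)(d-3)|U\epsilon|^2\geq0\,.
\end{equation}
For $q=0$ the same formula follows from \eqref{ward}. This completes the proof.

\subsection{Main result and related bounds}

We have shown that in any theory of section \ref{class}, at any point of the scalar manifold, every gravitino satisfies
\begin{equation}\label{main}
\boxed{\;2q^2\leq\V+4m^2\;}
\end{equation}
whatever the masses and charges of the other gravitini. In de Sitter, \eqref{wgc} then gives for each charged gravitino
\begin{equation}\label{cutoff}
\Lambda_{UV}^2\lesssim\tfrac14(d-1)(d-2)H^2+2m^2\,.
\end{equation}
In other words,
\begin{equation}\label{result}
H\ll\Lambda_{UV}\quad\text{and}\quad m\ll\Lambda_{UV}\qquad\Longrightarrow\qquad q=0\,.
\end{equation}

If one charged gravitino has $m\lesssim H$, the Hubble scale is at the cut-off. This proves the statement expected in \cite{DEFM} for N=3,4,5,6, and the one proposed in \cite{Cribiori} for $d>4$. It also excludes the whole range $H\ll m\ll\Lambda_{UV}$, on which the earlier arguments were silent. A vacuum with $m\gtrsim\Lambda_{UV}$ is not excluded, but that gravitino is no longer a field of the low-energy theory. The supergravity containing it may still be a consistent truncation.

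We did not assume that $\phi_0$ is a critical point. In a spatially flat cosmology the Friedmann equation gives $\frac12(d-1)(d-2)H^2\geq\V$. Hence \eqref{cutoff} holds along any such trajectory that preserves the U(1), with no slow-roll condition.

For $\V\leq0$ the bound gives $m\geq q/\sqrt2$. A charged gravitino is therefore never parametrically below the cut-off in Minkowski or anti-de Sitter vacua, with or without supersymmetry. If it corresponds to an unbroken supersymmetry of anti-de Sitter space of radius $L$, then \eqref{ward} gives $m=(d-2)/2L$, and
\begin{equation}\label{ads}
q^2L^2\leq\tfrac14(d-2)(d-3)\,.
\end{equation}
This extends the obstruction to scale separation of \cite{CD,CM} to all the theories considered here.

Two comparisons can be made in four dimensions with exact coefficients. Requiring the minimal monopole to fit in the static patch gives $2g^2\geq\V$, where $g$ is the unit of charge \cite{MVVV}, refining \cite{HLS}. A massless charged gravitino implies the opposite inequality, $2g^2\leq2q^2\leq\V$, with the same constant. We return to this in section \ref{horizons}. Moreover, if $0<\V\leq q^2/9$, then \eqref{main} gives $m^4\geq(17q^2/36)^2>2q^2\V$. In this regime the gravitini automatically obey the festina lente bound \cite{FL}, with the coefficient proposed in \cite{MVVV}.

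\section{Vacua that saturate the bound}\label{examples}

We now show that \eqref{main} is optimal. For N=2 in four dimensions we follow the conventions of \cite{DEFM}, where $2Q_A=P^0_A+P^x_A\sigma^x$ in terms of the moment maps along canonically normalized vectors.\footnote{We always use this general definition. Some charges quoted in the examples of \cite{DEFM} differ from it by factors of order one, which do not affect the conclusions drawn there.}

\subsection{N=2 critical points with arbitrary gravitino mass}

Take one vector multiplet and Fayet--Iliopoulos terms $P^x_\Lambda=\delta^{x3}\xi_\Lambda$. Both vectors are massless. With $W=\xi_\Lambda X^\Lambda$, special geometry gives
\begin{equation}
\begin{gathered}
m^2=e^{\cal K}|W|^2\,,\qquad\V=e^{\cal K}\big(g^{z\bar z}|D_zW|^2-3|W|^2\big)\,,\\
2q^2=-\tfrac12{\cal I}^{-1|\Lambda\Sigma}\xi_\Lambda\xi_\Sigma=e^{\cal K}\big(g^{z\bar z}|D_zW|^2+|W|^2\big)\,.
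\end{gathered}
\end{equation}
The bound is thus saturated everywhere, and we only have to produce critical points. Choose
\begin{equation}
F(X)=-\frac i4\left[(X^0)^2-(X^1)^2+c\,\frac{(X^1)^3}{X^0}\right],\qquad X^\Lambda=(1,z)\,,
\end{equation}
with $c$ real. Then
\begin{equation}
e^{-{\cal K}}=1-|z|^2+\frac c4\left(3z^2\bar z+3z\bar z^2-z^3-\bar z^3\right).
\end{equation}
To first order around the origin, $g_{z\bar z}=1-\frac32c(z+\bar z)$ and $D_zW=\xi_1+\xi_0\bar z$, so that
\begin{equation}
\V=\xi_1^2-3\xi_0^2+\xi_1\left(\tfrac32c\,\xi_1-2\xi_0\right)(z+\bar z)+O(|z|^2)\,.
\end{equation}
The origin is critical if $\xi_1=0$ or $c=4\xi_0/3\xi_1$. The kinetic terms are positive there, and
\begin{equation}
m^2=\xi_0^2\,,\qquad\V=\xi_1^2-3\xi_0^2\,,\qquad2q^2=\xi_0^2+\xi_1^2\,.
\end{equation}
These vacua realize every pair $(\V,m)$ with $\V\geq-3m^2$, which is the full range allowed by \eqref{ward}. No smaller function of $\V$ and $m$ can therefore replace the right-hand side of \eqref{main} in four dimensions, even if we restrict to de Sitter critical points. We make no claim about their stability.

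\subsection{Stable de Sitter vacua with massless gravitini}\label{stable}

Consider the stable ${\rm SO}(2,1)\times{\rm U}(1)^3$ vacuum of \cite{DEFM}, which extends a model of \cite{FTV}. The gravitino masses and the hypermultiplet Killing vectors vanish there, so the N=2 potential reduces to $\V=\sum_A{\rm Tr}\,Q_A^2$. The vector kinetic matrix is diagonal. The moment map $P^0$ is non-zero only along the unbroken ${\rm U}(1)\subset{\rm SO}(2,1)$. The $P^x$ lie along ${\rm U}(1)^3$ and point in a common SU(2) direction.

The two gravitini of a given chirality thus have charge vectors $(q',\pm q'')$, with $q'\neq0$, and
\begin{equation}
\V=2\left(q'^2+|q''|^2\right)=2q^2\,.
\end{equation}
The bound is saturated by a stable vacuum as well. Since no two of these charge vectors add up to zero, gauge invariance alone forbids a gravitino mass.

\subsection{Higher dimensions}

In a Scherk--Schwarz reduction to $d$-dimensional Minkowski space \cite{SS}, the canonical Kaluza--Klein vector appears in the metric as $(dy+\sqrt2A)^2$. A gravitino with momentum $p$ along the circle has $m=|p|$ and $q=\sqrt2|p|$, which saturates \eqref{main} at $\V=0$ for any $d$ in which the reduction exists. Minimal five-dimensional gauged supergravity has $q^2L^2=3/2$ and saturates \eqref{ads}.

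\section{Maximal supergravity with arbitrary gravitino masses}

As an independent check, we derive \eqref{main} from the explicit N=8 couplings \cite{dWST07}. We use the notation of \cite{DEFM}, set $g=1$, and write $\mathbb C^{MN}$ for the symplectic form. The ingredients are
\begin{align}
i\,\mathbb C^{MN}{\cal Q}_{M\,i}{}^jL_N{}^{kl}&=-A_{2\,i}{}^{jkl}-2A_1^{j[k}\delta^{l]}_i\,,\label{Ttensor}\\
\tfrac13A_{2\,i}{}^{kln}A_2{}^j{}_{kln}-6A_{1\,ik}A_1^{jk}&=\delta_i^j\,\V\,.\label{ward8}
\end{align}
The physical charges are $Q_A=\frac i2{\cal E}_A^\Lambda{\cal Q}_\Lambda$, where $\sum_A{\cal E}_A^\Lambda{\cal E}_A^\Sigma=-{\cal I}^{-1|\Lambda\Sigma}=2L^\Lambda{}_{kl}L^{\Sigma\,kl}$.

By an SU(8) rotation we label the gravitino of interest by $i=1$, so that $m^2=2\sum_k|A_1^{1k}|^2$. Summing over all 28 vectors can only overestimate its charge, and \eqref{Ttensor} gives
\begin{equation}
\begin{split}
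2q^2\leq2\sum_A\big|(Q_A)_1{}^1\big|^2&=\sum_{k,l}\big|A_{2\,1}{}^{1kl}+2A_1^{1[k}\delta_1^{l]}\big|^2\\
&=\sum_{k,l}\big|A_{2\,1}{}^{1kl}\big|^2+2\sum_{k\neq1}\big|A_1^{1k}\big|^2\,.
\end{split}
\end{equation}
There is no cross term, because $A_{2\,1}{}^{1kl}$ vanishes when $k$ or $l$ equals 1. Combining this with the $i=j=1$ component of \eqref{ward8}, we obtain
\begin{equation}
\V+4m^2-2q^2\geq\tfrac13\sum_{k,l,n\neq1}\big|A_{2\,1}{}^{kln}\big|^2+2\big|A_1^{11}\big|^2\geq0\,,
\end{equation}
in agreement with \eqref{squares}.

This is an improvement even when all masses vanish. In that case $\V=\frac1{12}\sum_A{\rm Tr}\,Q_A^2$ \cite{DEFM}. Keeping one U(1) in the sum gives at best $\V\geq\frac23q_{\max}^2$, whereas we find $\V\geq2q_{\max}^2$.

The latter is attained at the ${\rm SO}(4)\times{\rm SO}(4)$ de Sitter point of the SO(4,4) gauging \cite{HW,DI}. There $A_1=0$ and only the compact generators contribute to the sum. They form four copies of $\mathfrak{su}(2)$, so the sum is three times its Cartan part, and $\V=\frac14\sum_{i=1}^8q_i^2$. Since $q_i^2\leq\V/2$ for each $i$, all eight gravitini saturate the bound.

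\section{Magnetic black holes with light gravitini}\label{horizons}

The comparison with \cite{MVVV} suggests that a massless charged gravitino leaves no room for magnetic black holes. That comparison relies on Reissner--Nordstr\"om--de Sitter solutions, while in supergravity the scalars, and with them $\V$ and $q$, vary on the way to the horizon. In this section we allow for this, and we assume no spacetime symmetry. We work in $d=4$, in an electric frame.

\subsection{A bound on the R-symmetry curvature}

The left-handed gravitini take values in a rank N hermitian bundle $E$, with the internal connection of section \ref{class}. At any point of a bosonic configuration choose an orthonormal frame, and set $B^\Lambda=F^\Lambda_{12}$ and $w_a=D_a\phi$ for $a=1,2$. The 12-component of the curvature of $E$ is $i{\cal F}$, with
\begin{equation}\label{curv}
{\cal F}=Q_\Lambda(\phi)B^\Lambda+{\cal R}_{rs}(\phi)\,w_1^rw_2^s\,.
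\end{equation}
Here ${\cal R}$ is the curvature of the composite connection and the $Q_\Lambda$ are its moment maps. Norms of $B$ and $w$ will be taken with $-{\cal I}$ and $g$.

The same data are realized at the origin of flat space by the vector field in \eqref{test}, with $Bu^\Lambda=B^\Lambda$, and by scalars linear in $x^1,x^2$. Since $A=0$ at the origin, the vector need not be massless for this purpose. Repeating section \ref{proof} there gives
\begin{equation}
\V+4M^\dagger M-2\sigma{\cal F}+\tfrac12|B|^2+\tfrac12|w|^2=2\Delta^\dagger\Delta+4U^\dagger U+(\text{terms linear in }w)\,.
\end{equation}
The last terms come from the derivative of $\Omega_j$ and from the Maxwell equations. They cancel when we average over $w\to-w$, which leaves the left-hand side unchanged. The left-hand side is therefore non-negative.

Now $\sigma$ acts on the spinor index, while ${\cal F}$ and $M^\dagger M$ act on $E$, so we can give $\sigma$ either sign. The data are arbitrary, so we can also replace $(B,w)$ by $(tB,\sqrt t\,w)$, which multiplies \eqref{curv} by $t$. For every unit vector $\eta\in E$ and every $t>0$ we obtain
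\begin{equation}\label{point}
2\,|\eta^\dagger{\cal F}\eta|\leq\frac{\V+4\,\eta^\dagger M^\dagger M\eta}{t}+\frac t2|B|^2+\frac12|w|^2\,.
\end{equation}

\subsection{The monopole number of a horizon}

Let $\Sigma$ be a closed, connected, orientable, marginally outer trapped surface in a spacelike slice of a bosonic solution. Let $h$ be its genus and $|\Sigma|$ its area. We take $e_1,e_2$ tangent to $\Sigma$, $e_0$ normal to the slice, and $\ell=e_0+e_3$ the outgoing null normal. The outward variation of the null expansion is governed by the operator \cite{GS,AMS}
\begin{equation}
{\mathsf L}f=-\nabla^2f+2s\cdot\nabla f+\left(K-G(e_0,\ell)-\tfrac12|\theta|^2+\nabla\cdot s-|s|^2\right)f\,,
\end{equation}
where $K$ is the Gauss curvature, $\theta$ the null second fundamental form and $s$ the normal connection. This operator has a real principal eigenvalue $\lambda$ with a positive eigenfunction $f$. The surface is called stable if $\lambda\geq0$, and strictly stable if $\lambda>0$. The latter is the usual quasi-local criterion for a non-degenerate outer horizon.

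As in the derivation of area-charge inequalities \cite{Simon}, we divide ${\mathsf L}f=\lambda f$ by $f$ and integrate. Dropping $|\theta|^2$ and $|\nabla\log f-s|^2$ leaves
\begin{equation}
\int_\Sigma G(e_0,\ell)\leq4\pi(1-h)-\lambda|\Sigma|\,.
\end{equation}
On the other hand, the Einstein equations give
\begin{equation}
G(e_0,\ell)=\V+\tfrac12|B|^2+\tfrac12|w|^2+\tfrac12|F_{03}|^2+\tfrac12|D_\ell\phi|^2+\tfrac12\sum_{a=1,2}|F_{\ell a}|^2\,.
\end{equation}

Suppose that $E'\subset E|_\Sigma$ is a subbundle of rank $r$, preserved by the connection, on which $M^\dagger M\leq\kappa\V$ for a constant $\kappa\geq0$. Define its monopole number by
\begin{equation}
n=\frac1{2\pi r}\int_\Sigma{\rm Tr}_{E'}{\cal F}\,.
\end{equation}
With $t=\sqrt{1+4\kappa}\geq1$, the right-hand side of \eqref{point} is at most $t\,G(e_0,\ell)$ for $\eta\in E'$. Averaging over an orthonormal basis of $E'$ and integrating, we conclude that
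\begin{equation}\label{monopole}
|n|\leq\sqrt{1+4\kappa}\,\left(1-h-\frac{\lambda|\Sigma|}{4\pi}\right).
\end{equation}

To apply this, let $T$ be a torus of the gauge group that is unbroken in a vacuum. Consider solutions without charged hair, by which we mean that the $T$-charged vectors vanish and the scalars stay in the connected component of the $T$-invariant locus containing the vacuum. Neutral fields are unrestricted. The weight spaces of $T$ in $E$ are then preserved by the connection, and we can take any of them as $E'$. Since $rn$ is a Chern number, $n$ is the usual Dirac integer of that gravitino whenever the fields on $\Sigma$ can be deformed, within this class, to a $T$-monopole in the vacuum.

Assume now that a left-handed gravitino has a weight whose opposite does not occur among the left-handed gravitini. Gauge invariance then keeps it massless on the entire invariant locus, and we can set $\kappa=0$. For integer $n$, equation \eqref{monopole} gives
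\begin{equation}
\text{strictly stable horizon}\qquad\Longrightarrow\qquad n=0\,.
\end{equation}
This applies, for instance, to both gravitini in the stable vacuum of section \ref{stable}. If the horizon is only stable, the one further possibility is a sphere with $\lambda=0$ and $|n|=1$. It is realized by the $\mathbb R^{1,1}\times S^2$ solution of the Freedman model \cite{MO}, which has $B=2q$, $K=4q^2$ and $n=qB|\Sigma|/2\pi=1$.

\section{Conclusions}

We have shown that local supersymmetry bounds the charge of each gravitino by $2q^2\leq\V+4m^2$, in every dimension $d\geq4$ and for any amount of supersymmetry. In four dimensions the bound is attained by critical points for all allowed $\V$ and $m$. If the magnetic WGC holds, a de Sitter effective theory with $H\ll\Lambda_{UV}$ contains no charged gravitino parametrically below its cut-off. Independently of the conjecture, the same identity limits the magnetic flux that a light gravitino can see through a horizon.

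These are statements about classical two-derivative actions of the form given in section \ref{class}. They do not cover higher-derivative couplings, including those that accompany some non-linear realizations of supersymmetry. They also give no obstruction to vacua in which all gravitini are neutral under the massless vectors.

\appendix

\section{The Pauli coupling of the gravitini}\label{pauli}

Here we prove \eqref{UU}. For a single vector and vanishing higher field strengths, the most general covariant expression at most linear in $F$ is
\begin{equation}
\Omega_\mu=\frac{\gamma_\mu M}{d-2}+\tfrac12F_{\nu\rho}\gamma_\mu{}^{\nu\rho}a+F_{\mu\nu}\gamma^\nu b\,.
\end{equation}
The maps $M,a,b:S\to\gamma_0S$ are Lorentz invariant, so they commute with even products of gamma matrices. Terms with a Levi-Civita tensor reduce to these by gamma matrix duality, with any chirality matrix absorbed in $a$ and $b$. When only $F_{12}=B$ is non-zero, $\Omega_\mu$ has the form in \eqref{UU}, with
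\begin{equation}
U=\frac M{d-2}+B\gamma^{12}a\,,\qquad U'=\frac M{d-2}+B\gamma^{12}b\,.
\end{equation}
We must show that $b+(d-3)a=0$.

By \eqref{XY}, the following matrices are hermitian for every $B$:
\begin{equation}
\begin{gathered}
X^{12}=-(d-2)\gamma_0\gamma^{12}U\,,\qquad X^{03}=-\gamma_3\big(2U'+(d-4)U\big)\,,\\
X^{02}=-\gamma_2\big(U'+(d-3)U\big)\,.
\end{gathered}
\end{equation}
Taking the terms linear in $B$, we learn that
\begin{equation}\label{three}
\gamma_0a\,,\qquad\gamma^{12}\gamma_3\big(2b+(d-4)a\big)\,,\qquad\gamma_1\big(b+(d-3)a\big)
\end{equation}
are hermitian.

For an invariant map $x$, set $\hat x=\gamma_0x:S\to S$, and let $\alpha_i=\gamma_0\gamma_i$, which is hermitian. Then $\gamma_ix=\alpha_i\hat x$. Both $\hat x$ and $\hat x^\dagger$ anticommute with the $\alpha_i$ and commute with $\gamma^{12}$. Therefore
\begin{equation}
(\gamma_1x)^\dagger=-\alpha_1\hat x^\dagger\,,\qquad(\gamma^{12}\gamma_3x)^\dagger=\gamma^{12}\alpha_3\hat x^\dagger\,.
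\end{equation}
The first two conditions in \eqref{three} thus say that $\hat a$ and $2\hat b+(d-4)\hat a$ are hermitian, and so is $\hat b$. The third says that $\hat b+(d-3)\hat a$ is anti-hermitian. Being also hermitian, it vanishes, as required.

The resulting coupling is proportional to $(\gamma_\mu{}^{\nu\rho}-2(d-3)\delta_\mu^\nu\gamma^\rho)F_{\nu\rho}$, the combination familiar from explicit supergravities. The argument uses the spatial direction 3, and so requires $d\geq4$.

\end{document}
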